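\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{The range of Auslander-Reiten duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\oHom}{\operatorname{\overline{Hom}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
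\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\R{\mathcal R}
\def\cO{\mathcal O}
\def\bbQ{\mathbb Q}
\def\bbX{\mathbb X}
\def\a{\alpha}
\def\be{\beta}
\def\g{\gamma}
\def\de{\delta}
\def\e{\varepsilon}
\def\la{\lambda}
\def\p{\phi}
\def\t{\tau}
\def\Ga{\Gamma}
\def\La{\Lambda}

\begin{document}

\begin{abstract}
Auslander-Reiten duality is established for arbitrary Grothendieck abelian categories, and its exact range is determined. Given any object $C$ and an injective module $I$ over its endomorphism ring, the $I$-dual of $\Ext^1(C,-)$ is representable modulo injectives if and only if it sends directed unions to limits. The right hand terms of almost split sequences are shown to be precisely the finitely presented non-projective objects with local endomorphism ring. For coefficients that are not injective, the analogous criterion holds in the constructible universe and fails if there is a strongly compact cardinal.
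\end{abstract}

\maketitle

\section{Introduction}

For a finitely presented module $C$ over an artin algebra $\La$, the formula
\[D\Ext^1_\La(C,-)\cong\oHom_\La(-,D\Tr C)\]
of Auslander and Reiten \cite{AR1975} says that the dual of an extension functor is representable modulo injectives. Auslander extended this to all rings \cite{Au1978}, and Krause and Le to locally noetherian categories \cite{KL2006}.

The two most general versions of the formula are the following. Krause proved it for finitely presented objects of a locally finitely presented Grothendieck abelian category, using flat covers \cite{Kr2016}. Martsinkovsky and Torrecillas proved it for objects $C$ of a Grothendieck abelian category over a field such that $\Hom(C,-)$ has a copresentation by exact functors preserving colimits \cite[Theorems~6.17 and 6.22]{MT2026}. Such objects are again finitely presented.

Here we assume nothing about the category or the object, and we give a condition that is both necessary and sufficient. For a Grothendieck abelian category $\A$, let $\overline\A$ be its quotient by the morphisms that factor through an injective object, with morphism groups $\oHom_\A(-,-)$. We call a functor $H\colon\A^\op\to\Ab$ \emph{continuous} if the canonical map
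\begin{equation}\label{eq:cont}
H(X)\lto\varprojlim H(X_i)
\end{equation}
is bijective whenever $X$ is the union of a directed family of subobjects $X_i$.

\begin{thm}\label{th:intro}
Let $\A$ be any Grothendieck abelian category, $C$ any object, and $I$ an injective module over $\Ga=\End_\A(C)$. There is an object $\t_C(I)$ together with a natural isomorphism
\begin{equation}\label{eq:repres}
\Hom_\Ga(\Ext^1_\A(C,-),I)\cong\oHom_\A(-,\t_C(I))
\end{equation}
if and only if the functor on the left is continuous. This condition holds whenever $C$ is finitely presented.
\end{thm}

This is a special case of Theorem~\ref{th:main}, where $\Ext^1_\A(C,-)$ is replaced by any half exact functor that vanishes on injectives. The translate $\t_C(I)$ is obtained from a small object argument and a version of Baer's criterion. Flat covers are not needed, which answers Question~(1) in \cite{Kr2016}. For comodules that question was answered in \cite{MT2026}.

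Let $\underline\A$ be the quotient of $\A$ by the morphisms $f$ satisfying $\Ext^1_\A(f,-)=0$.

\begin{cor}\label{co:intro}
The translate $\t_C(I)$ exists for all injective $\Ga$-modules $I$ if and only if $\Ext^1_\A(C,-)$ preserves directed unions. When $\A$ is locally finitely presented, this happens if and only if $C$ is a retract in $\underline\A$ of a finitely presented object.
\end{cor}

Thus a module over a ring satisfies Auslander-Reiten duality exactly when it is a direct summand of the sum of a finitely presented and a projective module. No such description is possible in general: duality can hold for a non-projective object in a category whose only finitely presented object is zero (Example~\ref{ex:Q}).

The main application of the duality is the construction of almost split sequences, and here finite presentability is necessary in every case.

\begin{thm}\label{th:ass}
An object $C$ of a Grothendieck abelian category is the right hand term of an almost split sequence if and only if $C$ is finitely presented, not projective, and has a local endomorphism ring.
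\end{thm}

For modules, existence is due to Auslander \cite{Au1978} and the converse to \v Saroch \cite{Sa2017}. Both are known for locally finitely presented categories \cite{Kr2014,Sa2017}. An existence result beyond this setting is \cite[Theorem~6.36]{MT2026}. It requires a copresentation as above, a finite dimensional endomorphism ring, and that coproducts of injectives are injective.

One hypothesis is left in Theorem~\ref{th:intro}, namely the injectivity of $I$. Removing it means finding the whole domain of the partial right adjoint of $\Ext^1_\A(C,-)\colon\overline\A\to\Mod\Ga$. The answer depends on set theory.

\begin{thm}\label{th:coeff}
Let $M$ be any $\Ga$-module. If $\Hom_\Ga(\Ext^1_\A(C,-),M)$ is half exact and continuous, then it is representable in $\overline\A$. The converse
\begin{enumerate}
\item holds when $C$ is finitely presented, and then continuity is automatic;
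\item holds for all $\A$, $C$, $M$ if $0^\sharp$ does not exist, in particular if $V=L$;
\item fails for a module $C$ over a countable ring and some $M$ if there is a strongly compact cardinal.
\end{enumerate}
\end{thm}

So the unrestricted criterion is independent of ZFC, provided that a strongly compact cardinal is consistent.

The three sections that follow are devoted to the three theorems, in this order. An appendix contains the combinatorial lemma that is used for Theorem~\ref{th:coeff}.

\section{Auslander-Reiten duality for arbitrary objects}

This section contains the criterion for the existence of the translate (Theorem~\ref{th:main}). Throughout, $\A$ is a Grothendieck abelian category, functors are additive, and modules are right modules. A functor is \emph{half exact} if it takes each short exact sequence to a sequence that is exact in the middle. For a contravariant functor $H$ we set $f^*=H(f)$. The pushout and pullback of an extension $\xi$ are written $g\xi$ and $\xi f$.

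\subsection*{Morphisms modulo injectives}

We write $f\sim g$ when $f-g$ factors through an injective object.

\begin{lem}\label{le:extend}
Let $X\subseteq Y$, and suppose that $f\colon X\to T$ and $g\colon Y\to T$ satisfy $f\sim g|_X$. Then $f$ extends to a morphism $g'\colon Y\to T$ with $g'\sim g$. In particular, $\oHom_\A(-,T)$ is half exact.
\end{lem}
\begin{proof}
Factor $f-g|_X$ as $X\to E\to T$ with $E$ injective. Extend $X\to E$ to $Y$ and add the composite $Y\to E\to T$ to $g$. For half exactness take $f=0$.
\end{proof}

\subsection*{Directed unions}

Let $\kappa$ be an infinite regular cardinal. An object $C$ is \emph{$\kappa$-presentable} if $\Hom_\A(C,-)$ preserves $\kappa$-directed colimits, and \emph{finitely presented} if this holds for $\kappa=\aleph_0$. Each object of $\A$ is $\kappa$-presentable for all sufficiently large $\kappa$. For finitely presented modules the next observation is well known; see \cite{BZ2016}.

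\begin{lem}\label{le:unions}
If $C$ is $\kappa$-presentable, then $\Ext^1_\A(C,-)$ preserves $\kappa$-directed unions, that is, it sends them to colimits.
\end{lem}
\begin{proof}
Let $X=\bigcup X_i$ and embed $X$ into an injective object $E$. For each $Y\subseteq E$ the group $\Ext^1_\A(C,Y)$ is the cokernel of $\Hom_\A(C,E)\to\Hom_\A(C,E/Y)$. Now use that $E/X=\varinjlim E/X_i$.
\end{proof}

\subsection*{A representability theorem}

The following proof combines Grothendieck's construction of injective objects \cite[1.10]{Gr1957} with Brown's method of attaching cells \cite{Br1962}.

\begin{thm}\label{th:rep}
Let $H\colon\A^\op\to\Ab$ be half exact and continuous, and suppose that $H$ vanishes on injective objects. Then $H\cong\oHom_\A(-,T)$ for some object $T$.
\end{thm}
\begin{proof}
Consider pairs $(T,t)$ with $t\in H(T)$. A \emph{problem} for $(T,t)$ consists of an inclusion $X\subseteq Y$, an element $y\in H(Y)$, and a morphism $f\colon X\to T$ such that $f^*t=y|_X$. A \emph{solution} is an extension $g\colon Y\to T$ of $f$ with $g^*t=y$.

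It suffices to find a pair for which all problems have a solution. Indeed, $f\mapsto f^*t$ induces a natural transformation $\oHom_\A(-,T)\to H$. Problems with $X=0$ show that it is surjective, and problems with $Y$ injective show that it is injective.

Fix a generator $U$ of $\A$, and call a problem \emph{basic} if its inclusion is $V\subseteq U$ or $0\subseteq U/V$ for a subobject $V$ of $U$. We construct an ascending chain of pairs $(T_\a,t_\a)$, starting with $T_0=0$. Let $(X_j\subseteq Y_j,y_j,f_j)_{j\in J}$ be the set of all basic problems for $(T_\a,t_\a)$. Define $T_{\a+1}$ as the pushout of $\bigoplus X_j\to\bigoplus Y_j$ along $(f_j)$. Then $T_\a\subseteq T_{\a+1}$, and we have an exact sequence
\[0\lto\bigoplus X_j\xto{\ (f_j,\,-\mathrm{incl})\ }T_\a\oplus\bigoplus Y_j\lto T_{\a+1}\lto 0.\]
A coproduct is the directed union of its finite subsums, so $H$ sends coproducts to products. Thus $(t_\a,(y_j))$ is an element of $H(T_\a\oplus\bigoplus Y_j)$ that vanishes on $\bigoplus X_j$. By half exactness it comes from an element $t_{\a+1}\in H(T_{\a+1})$. At a limit ordinal $\be$ let $T_\be=\bigcup_{\a<\be}T_\a$, and obtain $t_\be$ from continuity.

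Let $\kappa$ be an infinite regular cardinal exceeding the number of subobjects of $U$, and set $(T,t)=(T_\kappa,t_\kappa)$. For $V\subseteq U$, any $f\colon V\to T$ factors through some $T_\a$ with $\a<\kappa$, because the chain of subobjects $f^{-1}(T_\a)$ has union $V$ and becomes constant. Hence all basic problems for $(T,t)$ have a solution.

Now let $(X\subseteq Y,y,f)$ be any problem for $(T,t)$. Consider the extensions $f'\colon X'\to T$ of $f$ with $X'\subseteq Y$ and $f'^*t=y|_{X'}$. By continuity, the union of a chain of such extensions is again one. Using Zorn's lemma we may assume that $f$ itself is maximal, and we need to show that $X=Y$.

Otherwise there is a morphism $u\colon U\to Y$ such that $X'=X+\Im u$ is larger than $X$. Set $V=u^{-1}(X)$. Then $X'$ is the pushout of $X\leftarrow V\to U$, and there is an epimorphism $p\colon X'\to U/V$ with kernel $X$. A solution of the basic problem $(V\subseteq U,u^*y,fu|_V)$ yields an extension $g\colon X'\to T$ of $f$. The element $y|_{X'}-g^*t$ vanishes on $X$, so it equals $p^*z$ for some $z\in H(U/V)$. Solving a second basic problem, we find $h\colon U/V\to T$ with $h^*t=z$. Then $g+hp$ extends $f$ and satisfies $(g+hp)^*t=y|_{X'}$. This contradicts maximality.
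\end{proof}

\subsection*{Phantom morphisms}

A functor $\oHom_\A(-,T)$ need not be continuous; take for $T$ a coproduct of injectives that is not injective. The next lemma locates the failure.

\begin{lem}\label{le:phantom}
Suppose that $H=\oHom_\A(-,T)$ is not continuous, and let $\mu$ be the least cardinality of a directed family for which \eqref{eq:cont} is not bijective. Then $\mu$ is infinite and regular. Moreover, there are an ascending chain $(X_\a)_{\a<\mu}$ with union $X$ and a morphism $f\colon X\to T$ such that
\[f\not\sim 0\qquad\text{and}\qquad f|_{X_\a}\sim 0\quad\text{for all }\a<\mu.\]
\end{lem}
\begin{proof}
Let $X=\bigcup_{i\in J}Y_i$ be such a family with $|J|=\mu$. A finite directed set has a largest element, so $\mu$ is infinite. By \cite[Lemma~1.6]{AdR1994}, the set $J$ is the union of a chain $(J_\a)_{\a<\mu}$ of directed subsets of cardinality less than $\mu$, with $J_\be=\bigcup_{\a<\be}J_\a$ at limit ordinals. Set $X_\a=\bigcup_{i\in J_\a}Y_i$. The minimality of $\mu$ gives $\varprojlim_J H(Y_i)\cong\varprojlim_\a H(X_\a)$. So the map $H(X)\to\varprojlim_\a H(X_\a)$ is not bijective.

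This map is surjective. Indeed, given a compatible family of classes $h_\a\in H(X_\a)$, we choose recursively representatives $f_\a\colon X_\a\to T$ that extend each other. For successors this is Lemma~\ref{le:extend}. At a limit $\be<\mu$, the union of the earlier $f_\a$ represents $h_\be$ by the minimality of $\mu$. The union of all $f_\a$ is then a preimage of $(h_\a)$.

Thus the map has a non-zero kernel, and this provides $f$. Passing to a cofinal subchain shows that $\cf\mu=\mu$.
\end{proof}

\subsection*{Tree objects}

We rule out phantom morphisms by gluing copies of $X$ along a tree and counting morphisms. This idea is taken from \v Saroch's work on modules \cite{Sa2017}, which builds on \cite{Hu1976,ST2014}. The objects below are simpler than his tree modules and involve only colimits.

Fix an infinite regular cardinal $\mu$ and an ascending chain $(X_\a)_{\a<\mu}$ with union $X$. Let $p_\a\colon X\to X/X_\a$ be the projection. Let $\la>\mu$ be a strong limit cardinal of cofinality $\mu$. There are arbitrarily large such cardinals, and they satisfy
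\[\la^{<\mu}=\la\qquad\text{and}\qquad\la^\mu=2^\la;\]
see \cite[Chapter~5]{Je2003}. For distinct functions $b,b'\colon\mu\to\la$ let $\Delta(b,b')$ be the least ordinal at which they differ. Given a set $B$ of such functions, we define
\[K_B=\sum_{b\neq b'}(\iota_b-\iota_{b'})(X_{\Delta(b,b')})\subseteq X^{(B)}\qquad\text{and}\qquad L_B=X^{(B)}/K_B,\]
where the $\iota_b$ are the coproduct inclusions. Let $j_b\colon X\to L_B$ be induced by $\iota_b$. A morphism $L_B\to T$ is the same as a family $(g_b\colon X\to T)_{b\in B}$ that is \emph{matching}, which means that $g_b$ and $g_{b'}$ agree on $X_{\Delta(b,b')}$.

\begin{lem}\label{le:tree}
The object $L_B$ has the following properties.
\begin{enumerate}
\item If $|\Hom_\A(X_\a,T)|\le\la$ for all $\a<\mu$, then $|\Hom_\A(L_B,T)|\le 2^\la$.
\item For $b\in B$ and $\a<\mu$ there is a morphism $q_{b,\a}\colon L_B\to X/X_\a$ such that $q_{b,\a}j_{b'}=p_\a$ if $b'|_\a=b|_\a$, and $q_{b,\a}j_{b'}=0$ otherwise.
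\end{enumerate}
\end{lem}
\begin{proof}
(1) A matching family is determined by the restrictions $g_b|_{X_\a}$, and each of them depends only on $b|_\a$. There are at most $\la^{<\mu}=\la$ functions $b|_\a$. So there are at most $\la^\la=2^\la$ matching families.

(2) If $b'|_\a=b|_\a\neq b''|_\a$, then $\Delta(b',b'')<\a$, and $p_\a$ vanishes on $X_{\Delta(b',b'')}$. So the given family is matching.
\end{proof}

\subsection*{Auslander-Reiten duality}

\begin{thm}\label{th:main}
Let $\Ga$ be a ring, $I$ an injective $\Ga$-module, and $G\colon\A\to\Mod\Ga$ a half exact functor that vanishes on injective objects. Then $H=\Hom_\Ga(G(-),I)$ is isomorphic to $\oHom_\A(-,T)$ for some object $T$ if and only if $H$ is continuous.
\end{thm}

Theorem~\ref{th:intro} is the case $G=\Ext^1_\A(C,-)$, together with Lemma~\ref{le:unions}. One may also take $G=\Ext^n_\A(C,-)$ for any $n\ge 1$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
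The functor $H$ is half exact since $I$ is injective. So continuity is sufficient by Theorem~\ref{th:rep}.

Now suppose that $H\cong\oHom_\A(-,T)$ is not continuous. Lemma~\ref{le:phantom} provides a chain $(X_\a)_{\a<\mu}$ with union $X$ and a non-zero map $\p\colon G(X)\to I$ that vanishes on the image of each $G(X_\a)$. Choose $\la$ as above, with $\la\ge|\Hom_\A(X_\a,T)|$ for all $\a$. Let $B$ be the set of all functions $\mu\to\la$, so that $|B|=2^\la$.

We claim that for a finite set $F\subseteq B$ and elements $x_b\in G(X)$
\[\sum_{b\in F}G(j_b)(x_b)=0\qquad\Longrightarrow\qquad\p(x_b)=0\quad\text{for all }b\in F.\]
Choose $\a<\mu$ such that the functions $b|_\a$ with $b\in F$ are pairwise distinct. Applying $G(q_{b,\a})$ to the sum gives $G(p_\a)(x_b)=0$. By half exactness $x_b$ lies in the image of $G(X_\a)$, and the claim follows.

Therefore each subset $S\subseteq B$ yields a well defined linear map
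\[\sum_{b\in B}\Im G(j_b)\lto I,\qquad\sum_{b\in B}G(j_b)(x_b)\mapsto\sum_{b\in S}\p(x_b).\]
It extends to a map $\p_S\colon G(L_B)\to I$ because $I$ is injective. We recover $S$ as the set of all $b$ with $\p_SG(j_b)\neq 0$. Hence
\[2^{2^\la}\le|H(L_B)|\le|\Hom_\A(L_B,T)|\le 2^\la\]
by Lemma~\ref{le:tree}, which is impossible.
\end{proof}

\begin{rem}
Let $\C$ be a set of finitely presented objects and $I$ an injective $\C$-module. Then Theorem~\ref{th:rep} applies to $\Hom(\Ext^1_\A(\C,-),I)$ as well. So the version of \eqref{eq:repres} for sets of objects in \cite{Kr2016} also holds in every Grothendieck abelian category.
\end{rem}

\subsection*{Objects that admit all translates}

For modules, the objects $C$ such that $\Ext^1(C,-)$ preserves directed unions were described by Breaz and \v Zemli\v cka \cite{BZ2016}. The argument below does not use projective objects.

\begin{proof}[Proof of Corollary~\ref{co:intro}]
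A map of $\Ga$-modules is invertible if and only if $\Hom_\Ga(-,I)$ inverts it for all injective $I$. So the first assertion follows from Theorem~\ref{th:intro}. If $C$ is a retract in $\underline\A$ of a finitely presented object $D$, then $\Ext^1_\A(C,-)$ is a retract of $\Ext^1_\A(D,-)$ and preserves directed unions.

For the converse let $\A$ be locally finitely presented, and suppose that $\Ext^1_\A(C,-)$ preserves directed unions, hence also coproducts. Choose an exact sequence $0\to K\to P\to C\to 0$ with $P$ a coproduct of finitely presented objects. Its class comes from $\Ext^1_\A(C,K')$ for a finitely generated $K'\subseteq K$. So it vanishes in $\Ext^1_\A(C,K/K')$, which means that $r\colon P/K'\to C$ has a section $s$. Since $K'$ lies in a finite subsum of $P$, we have $P/K'=\bigoplus D_j$ with each $D_j$ finitely presented. Let $r_j\colon D_j\to C$ and $s_j\colon C\to D_j$ be the components of $r$ and $s$.

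For any family of extensions $\xi_j\in\Ext^1_\A(D_j,X_j)$, the element
\[\Big(\bigoplus\xi_j\Big)s\in\Ext^1_\A\Big(C,\bigoplus X_j\Big)=\bigoplus\Ext^1_\A(C,X_j)\]
has components $\xi_js_j$. So almost all of them vanish. As the family is arbitrary, the set $F$ of all $j$ with $\Ext^1_\A(s_j,-)\neq 0$ is finite. Now let $\xi\in\Ext^1_\A(C,X)$, and let $\nabla\colon\bigoplus_jX\to X$ be the codiagonal. Then
\[\xi=\xi rs=\nabla\Big(\bigoplus\xi r_j\Big)s=\sum_{j\in F}\xi r_js_j.\]
Thus $\id_C=\sum_{j\in F}r_js_j$ in $\underline\A$, and $C$ is a retract of $\bigoplus_{j\in F}D_j$ in that category.
\end{proof}

\begin{exm}\label{ex:Q}
Let $k$ be a field and give $\bbQ$ its usual topology. Let $\R$ be the trivial extension of the constant sheaf $k$ by the skyscraper sheaf $k\e$ at $0$. This sheaf of rings has stalk $k[\e]/(\e^2)$ at $0$ and stalk $k$ elsewhere. Let $\A$ be the category of sheaves of $\R$-modules and $C=\R/\e\R$.

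Every open cover of $\bbQ$ is refined by a partition into open sets. So $\R$ is a projective generator, and every germ comes from a global section. Therefore $\Ext^1_\A(C,X)$ is the group of sections of $X$ that are supported at $0$ and annihilated by $\e$, modulo the subgroup $\e X_0$, where $X_0$ is the stalk. Both groups commute with directed unions. Hence $\t_C(I)$ exists for all injective $I$. Note that $\Ext^1_\A(C,\e\R)\neq 0$.

On the other hand, let $D$ be finitely presented. Then $D$ is a quotient of some $\R^n$, and the kernel is a directed union of images of morphisms $\R^m\to\R^n$. So $D$ is a retract of the cokernel of one of them. It follows that $D/\e D$ is locally constant. Its support is therefore open, and it equals the support of $D$. A non-empty open subset of $\bbQ$ has an infinite partition into non-empty open sets, and this would make $D$ an infinite coproduct of non-zero objects. Thus $D=0$.
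\end{exm}

\section{Almost split sequences}

In this section we prove Theorem~\ref{th:ass}. Until that proof, fix an object $C$ and an injective module $I$ over $\Ga=\End_\A(C)$ such that $T=\t_C(I)$ exists. Let
\[t\colon\Ext^1_\A(C,T)\lto I\]
correspond to $\id_T$. Then \eqref{eq:repres} matches $g\colon X\to T$ with $t\circ\Ext^1_\A(C,g)$.

\subsection*{The second formula}

The following monomorphism appears in \cite{Kr2016}, and the description of its image in \cite[Theorem~6.17]{MT2026}, in each case under the hypotheses made there. Both are formal consequences of \eqref{eq:repres}.

\begin{prop}\label{pr:second}
For each object $X$ the map
\[\Ext^1_\A(X,T)\lto\Hom_\Ga(\Hom_\A(C,X),I),\qquad\xi\mapsto\big(f\mapsto t(\xi f)\big),\]
is injective. Its image consists of the maps that vanish on $\Im\Hom_\A(C,\pi)$ for some epimorphism $\pi\colon Y\to X$.
\end{prop}
\begin{proof}
Let $\xi\colon 0\to T\xto{i}Y\xto{\pi}X\to 0$ be exact. The associated map clearly vanishes on $\Im\Hom_\A(C,\pi)$. If it is zero, then $t$ vanishes on the kernel of $\Ext^1_\A(C,i)$, and so $t$ factors through $\Ext^1_\A(C,i)$. By \eqref{eq:repres} there is a morphism $g\colon Y\to T$ with $gi\sim\id_T$. Thus $\xi$ splits by Lemma~\ref{le:extend}.

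Now let $\eta\colon 0\to K\to Y\xto{\pi}X\to 0$ be exact, and let $\p$ vanish on $\Im\Hom_\A(C,\pi)$. Then $\p$ factors through the connecting map $\Hom_\A(C,X)\to\Ext^1_\A(C,K)$. By \eqref{eq:repres} there is a morphism $g\colon K\to T$ with $\p(f)=t(g\eta f)$ for all $f$. So $\p$ is the image of $g\eta$.
\end{proof}

\subsection*{Reduced translates}

Call an object \emph{reduced} if it has no non-zero injective subobject. When coproducts of injectives are injective, reduced translates are constructed in \cite[\S6.3]{MT2026}. Continuity makes that assumption unnecessary.

\begin{lem}\label{le:reduced}
The object $T$ can be chosen reduced. If $T$ is reduced and non-zero, and $I$ is indecomposable, then $\End_\A(T)$ is local.
\end{lem}
\begin{proof}
Observe that a subobject $U\subseteq T$ lies in an injective subobject of $T$ if the inclusion is zero in $\overline\A$. Indeed, the inclusion then extends to an injective envelope of $U$, and the extension is a monomorphism.

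The functor $\oHom_\A(-,T)$ is continuous by Theorem~\ref{th:intro}. So the observation applies to the union of a chain of injective subobjects. By Zorn's lemma $T$ has a maximal injective subobject. A complement is reduced and isomorphic to $T$ in $\overline\A$.

Let $T$ be reduced and $f\sim\id_T$. The observation applies to $\Ker f$, so $f$ is a monomorphism. Lemma~\ref{le:extend} gives $g\sim\id_T$ with $gf=\id_T$. Since $g$ is also a monomorphism, $f$ is invertible. Hence an endomorphism of $T$ is invertible if it is so in $\overline\A$. It remains to show that $\oHom_\A(T,T)$ is a quotient of the local ring $\End_\Ga(I)$.

Send $u\in\End_\Ga(I)$ to the class of the morphism $f$ with $t\circ\Ext^1_\A(C,f)=ut$. This is a ring homomorphism. It is surjective, because $I$ is injective and $t$ is a monomorphism by Proposition~\ref{pr:second} for $X=C$.
\end{proof}

\subsection*{The right hand terms}

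A morphism $\pi\colon Y\to C$ is \emph{right almost split} if the morphisms to $C$ that factor through $\pi$ are precisely those that are not split epimorphisms. In that case $\End_\A(C)$ is local. An exact sequence $0\to T\to Y\xto{\pi}C\to 0$ is almost split if and only if $\pi$ is right almost split and $\End_\A(T)$ is local \cite[\S II.4]{Au1978}.

\begin{proof}[Proof of Theorem~\ref{th:ass}]
Let $C$ be finitely presented and not projective, with $\Ga$ local. Let $I$ be the injective envelope of $\Ga/\rad\Ga$ and $\p\colon\Ga\to I$ the canonical map. Choose $T=\t_C(I)$ reduced. There is a non-split epimorphism $\pi$ onto $C$, and $\p$ vanishes on $\Im\Hom_\A(C,\pi)\subseteq\rad\Ga$. By Proposition~\ref{pr:second}, the map $\p$ corresponds to an element $\xi\neq 0$ of $\Ext^1_\A(C,T)$. If $g\colon X\to C$ is not a split epimorphism, then $t(\xi gf)=\p(gf)=0$ for all $f\colon C\to X$, and hence $\xi g=0$. Since $\End_\A(T)$ is local by Lemma~\ref{le:reduced}, the sequence $\xi$ is almost split.

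For the converse we follow the strategy of \cite{Sa2017}, using the objects $L_B$. Let $\xi\colon 0\to T\to Y\xto{\pi}C\to 0$ be any almost split sequence. Then $\Ga$ is local and $C$ is not projective. We prove the following.
\begin{itemize}
\item[($*$)] If $C$ is the colimit of a direct system $(C_\a)_{\a<\mu}$, with $\mu$ an infinite regular cardinal, then some $C_\a\to C$ is a split epimorphism.
\end{itemize}
This suffices. Indeed, let $Z=\varinjlim_{\a<\mu}Z_\a$ and consider $\varinjlim\Hom_\A(C,Z_\a)\to\Hom_\A(C,Z)$. This map is surjective by ($*$) applied to the pullbacks $C\times_ZZ_\a$. It is injective by ($*$) applied to the kernels of the composites $C\to Z_\be\to Z_\a$, for a morphism $C\to Z_\be$ that becomes zero in $Z$. Finally, a functor preserving colimits of chains preserves directed colimits \cite[Corollary~1.7]{AdR1994}.

Suppose that ($*$) fails. The split exact sequences $0\to X_\a\to\bigoplus_{\be\le\a}C_\be\to C_\a\to 0$ have as colimit an exact sequence
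\[\eta\colon 0\lto X\lto P\lto C\lto 0\qquad\text{with}\qquad X=\bigcup X_\a,\quad P=\bigoplus C_\a.\]
Each $C_\a\to C$ factors through $\pi$. So does $P\to C$, and therefore $\eta\neq 0$. Since $P\to P/X_\a$ is a split epimorphism, we even have $p_\a\eta\neq 0$ for all $\a$.

Choose $\la$ and $B$ as in the proof of Theorem~\ref{th:main}. Let
\[\zeta\colon 0\lto L_B\lto W\xto{\ w\ }C^{(B)}\lto 0\]
be the extension with components $j_b\eta$. For $S\subseteq B$ let $e_S\colon C^{(B)}\to C$ be the identity on the summands indexed by $S$ and zero on the others.

We claim that $e_Sw$ is never a split epimorphism. Otherwise there is a morphism $s\colon C\to C^{(B)}$ with $e_Ss=\id_C$ and $\zeta s=0$. Choose a finite set $F\subseteq B$ with $s^{-1}(C^{(F)})\neq 0$. For every $R\subseteq B$ the endomorphism $e_{R\setminus F}s$ has a non-zero kernel, and so
\[e_Rs\equiv\sum_{b\in R\cap F}e_{\{b\}}s\pmod{\rad\Ga}.\]
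Taking $R=S$, we find $b\in F$ such that $e_{\{b\}}s$ is invertible. Next take $R=\{b'\in B\mid b'|_\a=b|_\a\}$, with $\a$ so large that $R\cap F=\{b\}$. Then $e_Rs$ is invertible. Comparing components gives $q_{b,\a}\zeta=(p_\a\eta)e_R$. Hence $(p_\a\eta)e_Rs=q_{b,\a}\zeta s=0$, which contradicts $p_\a\eta\neq 0$. This proves the claim.

Thus $e_Sw$ factors through $\pi$, and we obtain $g_S\colon L_B\to T$ with $g_S\zeta=\xi e_S$. The extensions $\xi e_S$ are pairwise distinct. So there are at least $2^{2^\la}$ morphisms $L_B\to T$, contrary to Lemma~\ref{le:tree}.
\end{proof}

\subsection*{Examples}

(1) Consider sheaves of vector spaces over a field $k$ on a connected compact Hausdorff space with more than one point. The subsheaves of the constant sheaf $k$ are the sheaves $k_U$ with $U$ open, and $k_U$ is finitely generated only if $U$ is compact. So this category is not locally finitely presented. The constant sheaf is finitely presented by compactness, and its endomorphism ring is $k$. It is not projective, since $k_U\oplus k_V\to k$ does not split for a cover by two proper open sets. Hence there is an almost split sequence ending at $k$.

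(2) The restriction on the image in Proposition~\ref{pr:second} is essential, even for smooth varieties. Let $\bbX$ be the affine plane over $k$ without the origin, and let $C=\cO$ in the category of quasi-coherent sheaves. Then $\Ga=k[x,y]$. An endomorphism of $\cO$ that is zero in $\underline\A$ factors through all epimorphisms $(x^n,y^n)\colon\cO^2\to\cO$. So the endomorphism ring of $\cO$ in $\underline\A$ is $\uHom_\bbX(\cO,\cO)=\Ga$.

The open set $x\neq 0$ is affine, so every element of $\Ext^1_\bbX(\cO,T)$ is annihilated by a power of $x$, for any $T$. This is false for the element of $\Hom_k(\Ga,k)$ given by evaluation at $(1,0)$. Hence there is no $T$ with
\[\Ext^1_\bbX(-,T)\cong\Hom_k(\uHom_\bbX(\cO,-),k).\]
This disproves the conjecture in \cite[Remark~4.6(3)]{Kr2016} and gives an example as requested in Question~(2) there. A related example, due to Oort, is discussed in \cite{MT2026}.

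\section{Auslander-Reiten duality with arbitrary coefficients}

In this section we prove Theorem~\ref{th:coeff}. For a $\Ga$-module $M$ set
\[H_M=\Hom_\Ga(\Ext^1_\A(C,-),M).\]
The first assertion of the theorem follows from Theorem~\ref{th:rep}, and (1) follows from Lemmas~\ref{le:extend} and \ref{le:unions}. The question whether the right adjoint is defined everywhere can also be settled in ZFC.

\begin{cor}
The functor $\Ext^1_\A(C,-)\colon\overline\A\to\Mod\Ga$ has a right adjoint if and only if $\Ext^1_\A(C,-)$ preserves directed unions and the image of $\Ext^1_\A(C,\pi)$ is a direct summand of the $\Ga$-module $\Ext^1_\A(C,Z)$ for every epimorphism $\pi\colon Y\to Z$.
\end{cor}
\begin{proof}
The first condition says that all $H_M$ are continuous, and the second that all $H_M$ are half exact. They are sufficient by Theorem~\ref{th:rep}, and necessary by Corollary~\ref{co:intro} and Lemma~\ref{le:extend}.
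\end{proof}

Parts (2) and (3) are modelled on results of Cort\'es-Izurdiaga and \v Saroch \cite{CS2021}. They show that $\kappa$-pure-injective modules are pure-injective when $0^\sharp$ does not exist, whereas strongly compact cardinals produce many $\kappa$-pure-injective modules.

\subsection*{The absence of $0^\sharp$}

Assume that $0^\sharp$ does not exist. We use only the following consequence of Jensen's work: every singular strong limit cardinal $\la$ satisfies $2^\la=\la^+$ and the square principle $\square_\la$; see \cite{Jen1972} and \cite[Chapter~18]{Je2003}. By Lemma~\ref{le:square} there are then ordinals $c(\de,\g)<\cf\la$, for $\de<\g<\la^+$, such that the sets
\[D(\g,\a)=\{\de<\g\mid c(\de,\g)\le\a\}\qquad(\a<\cf\la)\]
have cardinality less than $\la$ and satisfy
\begin{equation}\label{eq:coh}
\de\in D(\g,\a)\qquad\Longrightarrow\qquad D(\de,\a)=D(\g,\a)\cap\de.
\end{equation}

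In view of Lemmas~\ref{le:extend} and \ref{le:unions}, the next result implies Theorem~\ref{th:coeff}(2).

\begin{prop}\label{pr:L}
Assume that $0^\sharp$ does not exist, and let $H=\oHom_\A(-,T)$. Suppose that \eqref{eq:cont} is bijective for all chains indexed by sufficiently large regular cardinals $\theta$. Then $H$ is continuous.
\end{prop}
\begin{proof}
Call a morphism $f$ \emph{trivial} if $f\sim 0$.

\emph{Step 1. A morphism from a coproduct to $T$ is trivial if its components are.}
Suppose that $f\colon E=\bigoplus_{\a<\nu}E_\a\to T$ is a counterexample with the cardinal $\nu$ minimal. Then $\nu$ is infinite. Grouping the summands into $\cf\nu$ blocks of size less than $\nu$ shows that $\nu$ is regular. Choose a strong limit cardinal $\la>\nu$ of cofinality $\nu$ such that $\la\ge|\Hom_\A(E,T)|$ and $\theta=\la^+$ is sufficiently large. Choose $c$ as above.

For $\a<\nu$ let $f_\a\colon E\to T$ agree with $f$ on the summands $E_\be$ with $\be<\a$ and vanish on the others. It is trivial by the minimality of $\nu$. For $\g<\theta$ let $h_\g\colon E^{(\g)}\to T$ have the components $f_{c(\de,\g)}$, where $\de<\g$.

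Let $\g<\g'$ and $\a_0=c(\g,\g')$. By \eqref{eq:coh} we have $D(\g,\a)=D(\g',\a)\cap\g$ for all $\a\ge\a_0$. So for $\de<\g$ the ordinals $c(\de,\g)$ and $c(\de,\g')$ are equal or both at most $\a_0$. Therefore $h_\g-h_{\g'}|_{E^{(\g)}}$ factors through the morphism $\bigoplus_{\a,\be\le\a_0}E\to T$ with components $f_\a-f_\be$, which is trivial by the minimality of $\nu$. Thus the classes of the $h_\g$ are compatible. By assumption there is a morphism $h\colon E^{(\theta)}\to T$ with $h|_{E^{(\g)}}\sim h_\g$ for all $\g$.

The components of $h$ are trivial, and they take at most $\la$ values. So they are constant on a set $A\subseteq\theta$ of cardinality $\theta$. Then $h|_{E^{(A)}}$ is trivial, since it is the codiagonal followed by one component. Choose $\g<\theta$ with $|A\cap\g|=\la$, and for each $\a<\nu$ choose $\de_\a\in(A\cap\g)\setminus D(\g,\a)$. Let $u\colon E\to E^{(A\cap\g)}$ send $E_\a$ by inclusion to the copy of $E$ indexed by $\de_\a$. Since $c(\de_\a,\g)>\a$, we get $f=h_\g u\sim hu\sim 0$. This is a contradiction.

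\emph{Step 2. The functor $H$ is continuous.}
Otherwise take $\mu$, $(X_\a)$, and $f\colon X\to T$ from Lemma~\ref{le:phantom}. Choose a new strong limit cardinal $\la>\mu$ of cofinality $\mu$ such that $\la\ge|\Hom_\A(X_\a,T)|$ for all $\a$ and $\theta=\la^+$ is sufficiently large. Choose $c$ accordingly.

For $\g<\theta$ define $b_\g\colon\mu\to\la$ by letting $b_\g(\a)$ be the order type of $D(\g,\a)$. If $\de\in D(\g,\a)$, then $b_\de(\a)<b_\g(\a)$ by \eqref{eq:coh}. So the $b_\g$ are pairwise distinct, and we identify $B=\{b_\g\mid\g<\theta\}$ with $\theta$. If $\de<\de'$ both lie in $D(\g,\a)$, then $\de\in D(\de',\a)$. This shows that
\begin{equation}\label{eq:Delta}
\Delta(\de,\de')\le\max\{c(\de,\g),c(\de',\g)\}\qquad\text{for distinct }\de,\de'<\g.
\end{equation}
The object $K_B$ is the union of the chain of subobjects $K_\g\subseteq X^{(\g)}$ that belong to the subsets $\g\subseteq B$.

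Fix $S\subseteq\theta$. Let $f^S\colon X^{(\theta)}\to T$ have the components $f^S_\de=f$ for $\de\in S$ and $f^S_\de=0$ otherwise. We claim that $f^S|_{K_\g}$ is trivial for each $\g<\theta$. It suffices to find a matching family $(g_\de)_{\de<\g}$ with $g_\de\sim f^S_\de$. Indeed, such a family vanishes on $K_\g$, and it differs from $f^S|_{X^{(\g)}}$ by a trivial morphism by Step~1.

Choose a well-ordering $\prec$ of $\g$ for which $c(-,\g)$ is weakly increasing, and suppose that $g_\e$ is defined for all $\e\prec\de$. The morphisms $g_\e|_{X_{\Delta(\e,\de)}}$ are compatible, because
\[\Delta(\e,\e')\ge\min\{\Delta(\e,\de),\Delta(\e',\de)\}.\]
They define a morphism $g'$ on $X'=\sum_{\e\prec\de}X_{\Delta(\e,\de)}$. By \eqref{eq:Delta} only terms $X_\a$ with $\a\le c(\de,\g)$ occur in this sum. There are fewer than $\mu$ of them, and $g'$ is trivial on each. So $g'$ is trivial by the minimality of $\mu$. Also $f^S_\de|_{X'}$ is trivial, since $X'\subseteq X_{c(\de,\g)}$. By Lemma~\ref{le:extend} we can extend $g'$ to a morphism $g_\de\sim f^S_\de$. This proves the claim.

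By the assumption on $H$, it follows that $f^S|_{K_B}$ is trivial. Half exactness yields $g^S\colon L_B\to T$ with $g^Sj_\de\sim f^S_\de$ for all $\de$. This morphism determines $S$ because $f$ is not trivial. Now Lemma~\ref{le:tree} gives $2^\theta\le 2^\la=\theta$, which is impossible.
\end{proof}

\subsection*{A strongly compact cardinal}

An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a cardinal is strongly inaccessible \cite[Chapter~20]{Je2003}.

\begin{proof}[Proof of Theorem~\ref{th:coeff}(3)]
Let $\kappa$ be strongly compact and $\La$ a countable ring that is not right noetherian. Call a set or a $\La$-module \emph{small} if its cardinality is less than $\kappa$. Small modules have small injective envelopes and small sets of morphisms between them. By the theorem of Bass and Papp, some countable direct sum $T$ of injective envelopes of cyclic modules is not injective. The module $T$ is small. The functor $\oHom_\La(-,T)$ is not continuous, since the class of $\id_T$ is non-zero but vanishes on all finite subsums. We show that this functor is of the form $H_M$.

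Let $\C$ be a skeleton of the category of small modules, and let $C$ be the direct sum of its objects. Consider the functor $\Mod\Ga\to\Mod\C$ given by $N\mapsto N\otimes_\Ga\Hom_\La(-,C)|_\C$. It sends $\Ext^1_\La(C,X)$ to $\Ext^1_\La(-,X)|_\C$, and it has a right adjoint. Let $M$ be the value of this adjoint at $\Ext^1_\La(-,T)|_\C$. We obtain a natural map
\[\rho_X\colon\oHom_\La(X,T)\lto\Hom\big(\Ext^1_\La(-,X)|_\C,\Ext^1_\La(-,T)|_\C\big)\cong H_M(X).\]

For small $X$ choose an exact sequence $\xi\colon 0\to X\to E\to Z\to 0$ with $E,Z\in\C$ and $E$ injective. It gives a presentation of $\Ext^1_\La(-,X)|_\C$ by representable functors. So Yoneda's lemma identifies $H_M(X)$ with the kernel of $\Ext^1_\La(Z,T)\to\Ext^1_\La(E,T)$, and $\rho_X$ with $g\mapsto g\xi$. Hence $\rho_X$ is bijective.

An arbitrary module $X$ is the $\kappa$-directed union of its small submodules $X'$. The functor $H_M$ sends this union to a limit, by Lemma~\ref{le:unions} applied to the objects of $\C$. It remains to prove that
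\begin{equation}\label{eq:small}
\oHom_\La(X,T)\lto\varprojlim\oHom_\La(X',T)
\end{equation}
is bijective.

Suppose that we are given a module $Y$ and a morphism $g_{Y'}\colon Y'\to T$ for each small submodule $Y'$. The sets $\{Y'\mid Y'\supseteq Y_0\}$, for small $Y_0\subseteq Y$, generate a $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter. Since $\Hom_\La(Y_0,T)$ is small, the function $Y'\mapsto g_{Y'}|_{Y_0}$ is constant on a member of the ultrafilter. These constant values are compatible. They define a morphism $g\colon Y\to T$ which agrees on each small $Y_0$ with $g_{Y'}$ for some $Y'\supseteq Y_0$.

Applying this to representatives of an element of the limit shows that \eqref{eq:small} is surjective. Now let $f\colon X\to T$ represent an element of the kernel, and embed $X$ into an injective module $Y$. For each small $Y'\subseteq Y$, the morphism $f|_{X\cap Y'}$ extends to a morphism $g_{Y'}\colon Y'\to T$. The resulting $g\colon Y\to T$ extends $f$. Thus $f\sim 0$.
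\end{proof}

\subsection*{Some questions}

(1) Which large cardinal hypothesis is equiconsistent with the existence of a functor $H_M$ that is representable but not continuous?

(2) Is there an intrinsic description of the objects $\t_C(I)$, and in particular of the left hand terms of almost split sequences?

\appendix
\section{A consequence of the square principle}

Let $\la$ be a singular cardinal. The principle $\square_\la$ provides, for each limit ordinal $\g<\la^+$, a closed unbounded subset $S_\g\subseteq\g$ of order type $\otp S_\g<\la$ such that $S_\de=S_\g\cap\de$ for all $\de\in S'_\g$. Here $S'_\g$ is the set of limit points of $S_\g$ below $\g$.

The following lemma is a known fact about subadditive functions; compare \cite[Chapter~7]{To2007}. We include a proof.

\begin{lem}\label{le:square}
Assume $\square_\la$. There are ordinals $c(\de,\g)<\cf\la$, for $\de<\g<\la^+$, such that the sets $D(\g,\a)=\{\de<\g\mid c(\de,\g)\le\a\}$ with $\a<\cf\la$ have cardinality less than $\la$ and satisfy \eqref{eq:coh}.
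\end{lem}
\begin{proof}
Choose an increasing sequence of infinite cardinals $\la_\a<\la$, for $\a<\cf\la$, with supremum $\la$. By recursion on $\g$ we construct sets $D(\g,\a)$ of cardinality at most $\la_\a$ which increase with $\a$, have union $\g$, satisfy \eqref{eq:coh}, and satisfy
\begin{equation}\label{eq:acc}
S'_\g\subseteq D(\g,\a)\qquad\text{if $\g$ is a limit and }\otp S_\g\le\la_\a.
\end{equation}
Then $c(\de,\g)$ is the least $\a$ with $\de\in D(\g,\a)$.

Set $D(0,\a)=\varnothing$. For $\g>0$ we choose sets $N_\a\subseteq\g$ of cardinality at most $\la_\a$ which increase with $\a$, whose union is cofinal in $\g$, and such that $\de\in D(\de',\a)$ for all $\de<\de'$ in $N_\a$. Then we put
\[D(\g,\a)=\bigcup_{\de\in N_\a}\big(D(\de,\a)\cup\{\de\}\big).\]
Each term of this union is an initial segment of the later ones, so \eqref{eq:coh} holds for $\g$. The other conditions are clear, except for \eqref{eq:acc}. There are three cases.

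If $\g=\de+1$, take $N_\a=\{\de\}$.

If $\g$ is a limit and $S'_\g$ is cofinal in $\g$, take $N_\a=S'_\g$ when $\otp S_\g\le\la_\a$, and $N_\a=\varnothing$ otherwise. For $\de<\de'$ in $N_\a$ we have $\de\in S'_{\de'}\subseteq D(\de',\a)$ by \eqref{eq:acc} for $\de'$. Clearly \eqref{eq:acc} holds for $\g$.

In the remaining case $\g$ has countable cofinality. Choose a cofinal sequence $\g_0<\g_1<\cdots$, with $\g_0=\max S'_\g$ if $S'_\g\neq\varnothing$. Let $N_\a$ consist of those $\g_n$ such that $\g_m\in D(\g_{m+1},\a)$ for all $m<n$. This choice is admissible by \eqref{eq:coh}. Condition \eqref{eq:acc} holds because $\g_0\in N_\a$ and $S'_\g$ is empty or equal to $S'_{\g_0}\cup\{\g_0\}$.
\end{proof}

\end{document}
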